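\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\U}{\mathrm{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\ka}{\mathfrak{a}}
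\newcommand{\kq}{\mathfrak{q}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Real and mod 2 indices of $\Spinc$-Dirac operators for proper moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that quantisation commutes with reduction for $\Spinc$-Dirac operators with proper moment maps, in every dimension and for every compact Lie group of unitary and antiunitary symmetries. This covers $KO$- and $KR$-valued indices, and in particular mod 2 multiplicities. For these, the usual shift desingularisation of a singular reduced space can give the wrong answer. We replace it by a desingularisation on which all symmetries act.
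\end{abstract}

\tableofcontents

\section{Introduction}

Let a compact, connected Lie group $K$ act on a connected $\Spinc$-manifold $M$, which need not be compact, and suppose that the associated moment map is proper. For even-dimensional $M$, Hochs and Song \cite{HS} defined an equivariant index of the Dirac operator and expressed its integer multiplicities in terms of reduced spaces. These integers are not the only stable invariants of a Dirac operator. In the presence of an antiunitary symmetry, such as a real structure on the spinors, there are also mod 2 indices, in odd as well as in even dimensions. We extend the theorem of Hochs and Song to an index that contains all of these. It is the complete obstruction to removing the kernel by a finite rank perturbation that respects the symmetries.

\subsection*{Quantisation and reduction}

For compact K\"ahler manifolds, Guillemin and Sternberg \cite{GS} showed that multiplicities in a geometric quantisation are quantisations of the reduced spaces
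\[
M_{\xi} := \mu^{-1}(K\cdot \xi)/K
\]
of the moment map $\mu$. The compact symplectic case was settled in \cite{Me, MS, P01, TZ}, and the case of proper moment maps in \cite{MZ, P11}.

The $\Spinc$-version takes the following form. Let $\pi_{\lambda}$ be the irreducible representation of $K$ with infinitesimal character $\lambda$. For a relatively open face $\sigma$ of the positive Weyl chamber, let $\kk_{\sigma}$ be its centraliser in $\kk$, and $\rho_{\sigma}$ half the sum of the positive roots of $\kk_{\sigma}$. Let $\kk^M$ be a generic infinitesimal stabiliser of the action, and set
\begin{equation} \label{eq faces}
\cF_{\lambda} := \bigl\{ \sigma;\ [\kk_{\sigma}, \kk_{\sigma}] \text{ is conjugate to } [\kk^M, \kk^M], \text{ and } \lambda - \rho_{\sigma} \in \sigma \bigr\}.
\end{equation}
Then the multiplicity of $\pi_{\lambda}$ in the index is the integer
\begin{equation} \label{eq HS}
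\sum_{\sigma \in \cF_{\lambda}} Q(M_{\lambda - \rho_{\sigma}}).
\end{equation}
Here $Q$ is the index of a Dirac operator on an orbifold. At a singular value, it is defined by shifting to a nearby regular value. Formula \eqref{eq HS} is due to Paradan and Vergne \cite{PV} for compact $M$, after work on circle actions in \cite{CKT}. For proper moment maps, it is the main result of \cite{HS}.

\subsection*{Generalisations}

Paradan and Vergne note that their result is equivariant for a compact group commuting with $K$. Versions for proper actions by noncompact groups were obtained in \cite{HM, HS2}, and compatibility with restriction to subgroups in \cite{P17}. A $KK$-theoretic account of the localisation techniques in this area is given in \cite{Ro}.

These results concern complex indices. Real indices go back to \cite{ABS, AS}; for Real $\Spinc$-structures and their Dirac operators, see \cite{Ba, Fok}. We know of no earlier reduction theorem for mod 2 indices. Such a theorem cannot be read off from \eqref{eq HS}, because forgetting the antiunitary symmetries sends every mod 2 class to zero (Lemma \ref{lem group}).

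\subsection*{The main result}

Let $G$ be a compact Lie group containing $K$ as a normal subgroup, for instance as its identity component. Each element of $G$ may act on spinors unitarily or antiunitarily, and may commute or anticommute with the Dirac operator. Gradings, real and quaternionic structures, and Clifford symmetries are all encoded in this way. The index then lies in a group $\cR(G)$, which is a sum of copies of $\Z$ and $\Z_2$, or in its completion. It is determined by multiplicities $m_{\lambda} \in \cR(G_{\lambda})$, where $G_{\lambda}$ is the stabiliser of $\lambda$ (see Definition \ref{def mult}).

\begin{theorem}[Quantisation commutes with reduction] \label{thm intro}
Let $M$ be a connected $G$-manifold of any dimension. Let $E \to M$ be a $G$-Clifford module with a proper moment map, for example the spinor bundle of a $\Spinc$-structure with a proper $\Spinc$-moment map. Then for every $\lambda$,
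\[
m_{\lambda} = Q\Bigl( \coprod_{\sigma \in \cF_{\lambda}} M_{\lambda - \rho_{\sigma}} \Bigr) \quad \in \cR(G_{\lambda}).
\]
In particular, the whole index vanishes if $[\kk^M, \kk^M]$ is not conjugate to any $[\kk_{\sigma}, \kk_{\sigma}]$.
\end{theorem}

If $G$ is generated by $K$ and the grading operator, this is the theorem of \cite{HS}. The mod 2 statement appears to be new for compact $M$ as well.

At regular values, the right hand side is the index of the Dirac operator on the reduced orbifold. At singular values a new definition is needed, because the symmetries need not fix any nearby regular value.

\begin{theorem}[Singular values] \label{thm sing intro}
The reduced spaces in Theorem \ref{thm intro} can always be replaced by compact orbifolds on which all symmetries act, obtained by cutting along a small symmetric polytope. The resulting index does not depend on the polytope. Shift desingularisations do not suffice: $m_{\lambda}$ can be nonzero while all nearby reduced spaces are empty.
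\end{theorem}

The orbifolds in this theorem may have more than the expected dimension. This cannot be avoided, since a multiplicity can be nonzero when the expected dimension is negative. The precise statements are Theorems \ref{thm desing} and \ref{thm main} and Example \ref{ex circle}.

\subsection*{Ingredients of the proof}

The outline follows \cite{HS, PV}. We deform the Dirac operator by a vector field, as in \cite{Br, P01, TZ}, pass to the product with a coadjoint orbit, and discard the zeroes of the vector field at which the function $d$ of \cite{PV} is positive. The analysis of $d$ in Subsection \ref{sec d} is due to Paradan and Vergne \cite{PV, PV2}. The bookkeeping of symmetries is in the spirit of Freed and Moore \cite{FM}.

The index theorems used in \cite{HS, PV} are statements about complex characters, so we cannot appeal to them. In their place we compare operators directly, and we do not use \eqref{eq HS}. Two steps differ substantially from the complex case as treated there. The first is an identity in linear algebra, Lemma \ref{lem trace}, which gives a vanishing theorem for arbitrary equivariant maps to $\kk$. We need it for maps that are not moment maps. The second is the treatment of singular values. We use cuts as in \cite{CKT, Le, LMTW}, show that they compute the localised index, and construct polytopes that are both symmetric and transverse.

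\subsection*{Notation and conventions}

We identify $\kk^* \cong \kk$ via an invariant inner product. For $X \in \kk$, we write $X^M_m := \frac{d}{du}\big|_{u=0} \exp(-uX)m$, and $\cL_X$ for the Lie derivative. If $X$ is in the stabiliser algebra $\kk_m$, then $A_X$ and $X_E$ are the derivatives at $u=0$ of the actions of $\exp(uX)$ on $T_mM$ and $E_m$. On a vector of weight $\zeta$, the element $\exp X$ acts as $e^{i(\zeta, X)}$. We write $|A| := \sqrt{A^*A}$, and take traces on tangent spaces over $\R$. Neighbourhoods, metrics and cutoff functions are invariant. The letter $C$ denotes constants.

\section{An analytic index}

In this section, we construct a version of Braverman's index \cite{Br} that takes all symmetries into account. Throughout, $G$ is a compact Lie group with two continuous homomorphisms $\varepsilon, \chi\colon G \to \{\pm 1\}$, and $K$ is a closed, connected, normal subgroup. Both homomorphisms descend to $G/K$.

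\subsection{Symmetries}

A \emph{representation} of $G$ is a complex Hilbert space on which $g$ acts unitarily if $\varepsilon(g) = 1$, and antiunitarily if $\varepsilon(g) = -1$. Hermitian $G$-vector bundles are understood in the same way. The trivial representation is $\C$, with $g$ acting by the identity or by conjugation. A complex-linear operator $P$ is \emph{admissible} if
\[
gPg^{-1} = \chi(g)P \quad \text{for all $g \in G$.}
\]
A finite-dimensional representation is \emph{negligible} if it carries an invertible, self-adjoint, admissible operator. Let $\cR(G)$ be the Grothendieck group of finite-dimensional representations, modulo the negligible ones. We write $V^{\chi}$ for the space $V$ with $g$ acting as $\chi(g)g$.

\begin{lemma} \label{lem group}
We have $[V^{\chi}] = -[V]$, and $[V] = 0$ if and only if $V$ is negligible. The group $\cR(G)$ is a direct sum of copies of $\Z$ and $\Z_2$. It is torsion-free if $\varepsilon$ is trivial.
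\end{lemma}
\begin{proof}
The interchange of summands shows that $V \oplus V^{\chi}$ is negligible. If $\chi$ is trivial, every representation is negligible. Otherwise, a negligible representation is induced from the representation of $\ker \chi$ in the positive spectral subspace of its operator.

Suppose that $V$ is induced from an irreducible representation $V_+$ of $\ker \chi$. Let $F$ be $1$ on $V_+$ and $-1$ on $V_+^{\perp}$. No nonzero proper subrepresentation $V' \subset V$ is preserved by $F$. So either $V$ is irreducible, or $V = V' \oplus FV' \cong V' \oplus V'^{\chi}$ with $V'$ irreducible. Hence the negligible representations are the sums of negligible irreducibles and of pairs $V' \oplus V'^{\chi}$. Each pair with $V' \not\cong V'^{\chi}$ thus contributes $\Z$ to $\cR(G)$, and each non-negligible $V' \cong V'^{\chi}$ contributes $\Z_2$. It also follows that only negligible representations have class zero.

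If $\varepsilon$ is trivial, Schur's lemma allows us to rescale a unitary equivalence $V' \cong V'^{\chi}$ to an involution. So $V'$ is then negligible.
\end{proof}

The \emph{index} of a self-adjoint, admissible Fredholm operator $P$ is $[\ker P] \in \cR(G)$.

\begin{lemma} \label{lem stable}
The index is constant along paths of such operators that have a common domain and are continuous in the graph norm. It vanishes if and only if $P$ becomes invertible after adding a self-adjoint, admissible operator of finite rank.
\end{lemma}
\begin{proof}
Choose $a>0$ such that $P$ has no nonzero spectrum in $[-a,a]$. For $P'$ near $P$, the spectral projections for $[-a,a]$ are close and commute with $G$, so their images are equivalent. The complement of $\ker P'$ in its spectral subspace is negligible. This proves the first claim. The second follows from the first and Lemma \ref{lem group}.
\end{proof}

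\begin{example} \label{ex groups}
(a) If $G = K \times \{1, \gamma\}$, with $\varepsilon$ trivial and $\chi(\gamma) = -1$, then $\gamma$ is a grading. We obtain the usual index in the representation ring of $K$.

(b) Let $\cC_n$ be the finite group generated by $-1$, a grading $\gamma$, the odd generators of the real Clifford algebra $\Cl_n$, and a central involution, the \emph{conjugation}. Let $\chi$ be $-1$ only on the generator $\gamma$, and $\varepsilon$ only on the conjugation. Representations in which $-1$ acts as minus the identity are complexified graded $\Cl_n$-modules. An admissible, self-adjoint involution $F$ amounts to a further Clifford generator $\gamma F$. By \cite{ABS}, these representations therefore span a summand $KO_n$ of $\cR(\cC_n)$. This is $\Z_2$ for $n \equiv 1, 2 \bmod 8$.
\end{example}

\subsection{Clifford modules} \label{sec Clifford}

Let $M$ be a Riemannian $G$-manifold. A \emph{$G$-Clifford module} is a Hermitian $G$-vector bundle $E \to M$ with a map $c\colon TM \cong T^*M \to \End(E)$, with skew-adjoint values, such that
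\[
c(v)^2 = -|v|^2, \qquad g\, c(v)\, g^{-1} = \chi(g)\, c(gv).
\]
Averaging yields invariant Hermitian Clifford connections, and their Dirac operators are admissible. For $A \in \End(T_mM)$ and an orthonormal basis $\{e_j\}$, set
\[
\tau(A) := \frac14 \sum_j c(e_j)c(Ae_j).
\]
If $A$ is symmetric, this is a real scalar. If $A$ is skew-symmetric, it is traceless and skew-adjoint, with $\|4\tau(A)\| \leq \tr|A|$.

If $\Theta$ is an equivariant automorphism of $TM$, then $c \circ \Theta$ is a Clifford action for the metric $|\Theta v|$. This does not change the operators $\tau(A_X)$. We use positive automorphisms to transfer $c$ to any other metric.

Let $W$ be a Hermitian $G$-vector bundle, with complex structure $J$. Then $\ext W$ is a Clifford module for $W$, with $c(w) = w \wedge {} - (w \wedge {})^*$, if we multiply the natural action of $g$ by $\chi(g)^{\deg}$. An element $X \in \kk$ that fixes a base point acts on the fibre as
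\begin{equation} \label{eq wedge}
\tau(X_W) + \tfrac12 \tr_{\C} X_W.
\end{equation}
If $E$ is a Clifford module for an orthogonal sum $W' \oplus W$, its \emph{vacuum bundle} is
\[
E^W := \bigl\{ e \in E;\ (c(w) + ic(Jw))e = 0 \text{ for all } w \in W \bigr\}.
\]
It is $G$-invariant, since $gJ = \varepsilon(g)Jg$, and it is a Clifford module for $W'$. The creation operators $\frac12(c(w) - ic(Jw))$ give an equivariant isomorphism $E \cong E^W \otimes \ext W$. Under this, $w' \in W'$ acts as $c(w') \otimes (-1)^{\deg}$. When we apply this construction to a splitting of a tangent bundle, we first change the metric so that the splitting is orthogonal and $W$ has its given metric.

\subsection{Deformed Dirac operators}

We let $G$ act on $\kk$ by
\begin{equation} \label{eq twisted}
g \star X := \varepsilon(g)\Ad(g)X.
\end{equation}
Equivariance of maps into Lie algebras will always refer to this action. As in \cite{PV3}, we deform by one-forms. Let $\alpha$ be a one-form with $g^*\alpha = \varepsilon(g)\alpha$ for all $g$. Define $\psi_{\alpha}\colon M \to \kk$ by $(\psi_{\alpha}, X) = \alpha(X^M)$. We call $\alpha$ \emph{taming} if $Z(\alpha) := \psi_{\alpha}^{-1}(0)$ is compact.

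An equivariant map $\varphi\colon M \to \kk$ defines the vector field $v^{\varphi}_m := \varphi(m)^M_m$, with dual one-form $\alpha_{\varphi}$. Since $(\psi_{\alpha_{\varphi}}, \varphi) = |v^{\varphi}|^2$, the set $Z(\alpha_{\varphi})$ is the zero set $Z_{\varphi}$ of $v^{\varphi}$.

A family of operators $(P_t)_{t \geq 1}$ is \emph{confining} on a space of sections, relative to a compact set $Z$, if the following holds. For every neighbourhood $U$ of $Z$, there are $b_t \to \infty$ such that $\|P_t s\| \geq b_t\|s\|$ for all smooth, compactly supported $s$ in that space that vanish on $U$.

\begin{definition}
Let $\alpha$ be taming. A \emph{model} for $(M, E, \alpha)$ consists of
\begin{itemize}
\item a triple $(M', E', \alpha')$ of the same kind, with an identification of its restriction to a neighbourhood of $Z(\alpha')$ with the restriction of $(M, E, \alpha)$ to a neighbourhood of $Z(\alpha)$;
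\item a first order differential operator $D$ on $E'$ with $[D, f] = c(df)$ for all functions $f$, such that
\[
P_t := D - itc(\alpha')
\]
preserves $C_c^{\infty}(E')^K$, and is admissible, essentially self-adjoint and confining relative to $Z(\alpha')$ on that space.
\end{itemize}
A model is \emph{complete} if $M'$ is complete, $D$ is the Dirac operator of an invariant Clifford connection, and $(P_t)$ is confining on every $K$-isotypical component.
\end{definition}

We will use Chernoff's theorem \cite{Ch}: on a complete manifold, a symmetric first order differential operator with bounded principal symbol is essentially self-adjoint.

\begin{proposition} \label{prop index}
Complete models exist. In any model, $P_t$ is Fredholm on $L^2(E')^K$ for large $t$, and
\[
\ind(M, E, \alpha) := \bigl[ (\ker P_t)^K \bigr] \quad \in \cR(G/K)
\]
is independent of the model and of large $t$.
\end{proposition}
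\begin{proof}
\emph{Existence.} Write $Z := Z(\alpha)$. A conformal change away from $Z$ makes $M$ complete. Let $D$ be the Dirac operator of an invariant Clifford connection $\nabla$. For an invariant function $f>0$, the operator $D - ifc(\alpha)$ is the Dirac operator of $\nabla^f := \nabla - if\alpha$. By the Lichnerowicz formula,
\[
\|(D - ifc(\alpha))s\|^2 \geq \|\nabla^f s\|^2 - \int_M a(1 + f + |df|)|s|^2,
\]
for a continuous function $a \geq 1$ independent of $f$. For an orthonormal basis $\{X_j\}$ of $\kk$,
\[
if\alpha(X_j^M)s = \cL_{X_j}s - \nabla^f_{X_j^M}s - (\cL_{X_j} - \nabla_{X_j^M})s,
\]
and the last operator has order zero. Choose an invariant function $0 < w \leq 1$ with $3w\sum_j |X_j^M|^2 \leq 1$. We take squared norms, multiply by $w$, sum over $j$ and integrate. On the $\pi$-isotypical component the Casimir operator is a scalar. So, after enlarging $a$, we have on that component
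\begin{equation} \label{eq potential}
\|(D - ifc(\alpha))s\|^2 \geq \int_M \bigl( w|\psi_{\alpha}|^2f^2 - a(1 + f + |df|) - C_{\pi} \bigr)|s|^2.
\end{equation}

Let $\{h_j\}$ be a locally finite partition of unity with compact supports, and set $1/f := \sum_j a_jh_j$. Take $a_j = 1$ if the support of $h_j$ meets a given compact neighbourhood of $Z$. Take the other $a_j>0$ so small that $f^{-2} + f^{-1} + |d(f^{-1})| \leq w|\psi_{\alpha}|^2/a$ outside a compact set. Outside any neighbourhood of $Z$, we then have $w|\psi_{\alpha}|^2f^2 \geq b\, a(1 + f + |df|)$ for some constant $b>0$. With $tf$ in place of $f$, the factor in \eqref{eq potential} is at least $bt^2 - t - C_{\pi}$ there, for large $t$. So $(M, E, f\alpha)$ and $D$ form a complete model.

\emph{The Fredholm property.} Consider any model, and a compactly supported function $0 \leq h \leq 1$ equal to $1$ near $Z$. Confinement gives $b_t\|(1-h)s\| \leq \|P_ts\| + C\|s\|$. So for large $t$,
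\begin{equation} \label{eq Fredholm}
\|s\| \leq 2\|hs\| + 2b_t^{-1}\|P_ts\|.
\end{equation}
By ellipticity and Rellich's lemma, $h$ is a compact map from the domain of $P_t$ to $L^2$. Hence $P_t$ is Fredholm.

\emph{Independence.} Let $P_t$ and $P'_t$ come from two models, possibly equal, with spaces of invariant $L^2$-sections $\cH$ and $\cH'$. Let $h$ be supported where the models are identified. For $|t - t'| \leq 1$, we have $\|hP_t - P'_{t'}h\| \leq C$, with $C$ independent of $t$. For $a \geq 0$, the operator
\[
\cP_a := \begin{pmatrix} P_t & ah \\ ah & -P'_{t'} \end{pmatrix}
\]
on $\cH \oplus \cH'^{\chi}$ is self-adjoint, admissible and Fredholm. Fix $a > 8C$. For large $t$, \eqref{eq Fredholm} gives
\[
\begin{split}
\|\cP_a(s,s')\|^2 &\geq \|P_ts\|^2 + a^2\|hs\|^2 + \|P'_{t'}s'\|^2 + a^2\|hs'\|^2 - 2aC\|s\|\|s'\| \\
&\geq (a^2/8 - aC)(\|s\|^2 + \|s'\|^2).
\end{split}
\]
So $\cP_a$ is invertible. By Lemma \ref{lem stable}, the index $[\ker P_t] - [\ker P'_{t'}]$ of $\cP_0$ is zero.
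\end{proof}

\subsection{Homotopy invariance}

\begin{proposition} \label{prop props}
The index has the following properties.
\begin{itemize}
\item[(a)] Suppose that $Z(\alpha)$ is a finite disjoint union of compact sets $Z_j$, which are permuted by $G$, with stabilisers $G_j$. Then the index is the sum over the $G$-orbits of the indices of small neighbourhoods of the $Z_j$, induced from $G_j/K$ to $G/K$.
\item[(b)] The index is constant in a smooth family of metrics, Clifford actions and one-forms $\alpha_u$, $u \in [0,1]$, if all $Z(\alpha_u)$ lie in one compact set.
\item[(c)] Two one-forms give the same index if they are both positive on some $v^{\varphi}$ outside a compact set.
\item[(d)] Let $N \subset M$ be a closed invariant submanifold containing $Z(\alpha)$. For fixed $\alpha$, the index depends only on the homotopy class of the metric on $TM|_N$ and the Clifford module $E|_N$.
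\end{itemize}
\end{proposition}
\begin{proof}
For (a), take the disjoint union of models for the $Z_j$. Within an orbit, transport the operators by $D \mapsto \chi(g)gDg^{-1}$.

For (b), let $h$ be a cutoff function with compact support, equal to $1$ near all $Z(\alpha_u)$. At each point $m$, replace the parameter $u$ by $uh(m)$. This changes neither the sets $Z(\alpha_u)$ nor the data near them, and makes the family constant outside a compact set. The construction of complete models can then be carried out with one function $f$, and with estimates uniform in $u$. Identify the $L^2$-spaces by the ratios of the densities. The operators $P_t$ then differ by first order operators with compact support, depending continuously on $u$. By the elliptic estimate, Lemma \ref{lem stable} applies.

Part (c) follows from (b), applied to the linear path.

For (d), let $p$ be the projection of a tubular neighbourhood onto $N$. Radial parallel transport identifies $(TM, E, c)$ with the pullback of its restriction to $N$. The identifications $TM \cong p^*(TM|_N)$ for two metrics agree on $N$, so near $Z(\alpha)$ they are linearly homotopic through isomorphisms. Now apply (b).
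\end{proof}

\section{$\Spinc$-Dirac operators and proper moment maps}

We now define the two sides of the equality in Theorem \ref{thm intro}, and state the main results precisely.

\subsection{Moment maps}

\begin{definition}
A \emph{moment map} for a $G$-Clifford module $E$ is an equivariant map $\mu\colon M \to \kk$ such that
\begin{equation} \label{eq moment}
X_E = \tau(A_X) + i(\mu(m), X) \quad \text{for all $m \in M$ and $X \in \kk_m$.}
\end{equation}
\end{definition}

The main example is the spinor bundle of a $\Spinc$-structure in any dimension, or its Clifford-linear version \cite{LM}. Locally, this is the product of a spinor bundle for a $\mathrm{Spin}$-structure and a square root of the determinant line bundle $L$. So for an invariant Hermitian connection on $L$, the map defined by $2i(\mu, X) = \cL_X - \nabla^L_{X^M}$ satisfies \eqref{eq moment}. This is the $\Spinc$-moment map of \cite{HS, PV}.

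\begin{lemma} \label{lem const}
For $X \in \kk$, the function $(\mu, X)$ has zero derivative at all zeroes of $X^M$. In particular, $Z_{\mu}$ consists of critical points of $|\mu|^2$.
\end{lemma}
\begin{proof}
The torus generated by $X$ has locally constant weights on $E$ over its fixed point set. Taking traces in \eqref{eq moment} shows that $(\mu, X)$ is locally constant on that set. Its derivative vanishes in the normal directions by invariance.
\end{proof}

\subsection{The index for proper moment maps}

Let $\varphi\colon M \to \kk$ be equivariant, and let $E$ be any $G$-Clifford module. For $m \in Z_{\varphi}$ and $\beta := \varphi(m)$, let $\kappa(m)$ be the smallest eigenvalue of $-i(\beta_E - \tau(A_{\beta}))$. If $E$ has a moment map $\mu$, then $\kappa(m) = (\mu(m), \beta)$. Set
\[
d(m) := \kappa(m) + \tfrac14 \tr|A_{\beta}| - \tfrac12 \tr|\ad \beta|.
\]

\begin{theorem}[Vanishing] \label{thm vanishing}
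If $Z_{\varphi}$ is compact and $d>0$ on $Z_{\varphi}$, then $\ind(M, E, \alpha_{\varphi}) = 0$.
\end{theorem}

This is proved in Section \ref{sec vanishing}. For the rest of this section, $M$ is connected and $E$ has a proper moment map $\mu$.

Fix a maximal torus $T<K$ and a positive chamber, and let $\rho$ be half the sum of the positive roots. Let $\lambda \in \kt$ be such that $\lambda - \rho$ is the highest weight of an irreducible representation $V$ of $K$. Let $\Gamma := G_{\lambda}$ be the stabiliser of $\lambda$ for the action \eqref{eq twisted}. Since $\lambda$ is regular, $\Gamma$ normalises $T$, preserves the positive chamber under \eqref{eq twisted}, and fixes $\rho$. So in any representation $\cH$ of $G$, the group $\Gamma$ acts on the space $\cH_{\lambda}$ of highest weight vectors of weight $\lambda - \rho$. No information is lost by passing to these spaces.

\begin{lemma}
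If $\cH$ is finite-dimensional, then $[\cH] = 0$ in $\cR(G)$ if and only if $[\cH_{\lambda}] = 0$ in $\cR(G_{\lambda})$ for all $\lambda$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem group}. An admissible operator commutes with $K$, and hence restricts to $\cH_{\lambda}$. Conversely, an admissible operator on $\cH_{\lambda}$ has a unique $K$-equivariant extension $F$ to the $V$-isotypical component. By uniqueness, $F$ is admissible for the stabiliser $K\Gamma$ of that component. On the translate by $g \in G$, use $\chi(g)gFg^{-1}$.
\end{proof}

By the theorem of the highest weight, $V$ extends uniquely to a representation of $K \rtimes \Gamma$ in which $\Gamma$ fixes a given highest weight vector. Evaluation at that vector gives $(\cH \otimes V^*)^K \cong \cH_{\lambda}$ as representations of $\Gamma$. We let $K \rtimes \Gamma$ act on $M$ and $E$ via the multiplication map to $G$.

If $r$ is a regular value of $|\mu|$, then $\alpha_{\mu}$ is taming on $M_{<r} := \{|\mu| < r\}$, by Lemma \ref{lem const}.

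\begin{definition} \label{def mult}
For a large regular value $r$ of $|\mu|$, the \emph{multiplicity} of $\lambda$ is
\[
m_{\lambda} := \ind(M_{<r}, E \otimes V^*, \alpha_{\mu}) \quad \in \cR(\Gamma).
\]
\end{definition}

For $E \otimes V^*$, we have $d \geq |\mu|^2 - C|\mu|$. So $m_{\lambda}$ is independent of large $r$, by Theorem \ref{thm vanishing} and Proposition \ref{prop props}(a). If $M$ is compact, then $m_{\lambda} = [(\ker D)_{\lambda}]$. In the setting of Example \ref{ex groups}(a), $m_{\lambda}$ is the multiplicity of $\pi_{\lambda}$ in the index of \cite{HS}. Indeed, that index is the sum of Braverman's indices near the components of $Z_{\mu}$, and for small enough $a_j$ the functions $tf$ in the proof of Proposition \ref{prop index} satisfy Braverman's growth condition.

\subsection{Slices}

Let $\xi \in \kt$, $H := K_{\xi}$ and $\kq := \kh^{\perp}$. The \emph{slice} at $\xi$ is the inverse image under $\mu$ of a small open ball around $\xi$ in $\kh$. Since $\ad(\zeta)$ is invertible on $\kq$ for $\zeta$ in this ball, $\mu$ is transverse to it. So the slice is a submanifold, and for each connected component $Y$, the map $K \times_H Y \to M$ is an open embedding. In particular,
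\begin{equation} \label{eq slice}
TM|_Y = TY \oplus \kq.
\end{equation}

\begin{lemma} \label{lem generic}
The algebra $[\kh, \kh]$ acts trivially on $Y$ if and only if it is conjugate to $[\kk^M, \kk^M]$.
\end{lemma}
\begin{proof}
The points $y$ with generic stabiliser are dense in $Y$, and $\kk_y \subset \kh$. So $[\kk_y, \kk_y]$ is conjugate to $[\kh, \kh]$ if and only if the two are equal. This holds if and only if $[\kh, \kh] \subset \kk_y$.
\end{proof}

Now let $\xi = \lambda - \rho_{\sigma}$, with $\sigma$ in the set $\cF_{\lambda}$ of \eqref{eq faces}. Let $\cY_{\lambda}$ be the set of components $Y$ that meet $\mu^{-1}(\xi)$, for all such $\sigma$, using balls of the same radius. This set is finite, and is permuted by $\Gamma$. Let $\Gamma_Y$ be the stabiliser of $Y$. By Lemma \ref{lem generic}, the map
\[
\nu := \mu|_Y - \xi
\]
takes values in the centre of $\kh$, and $M_{\xi}$ is the union of the spaces $\nu^{-1}(0)/T$.

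By the slice theorem for $T$, any $y$ near $\nu^{-1}(0)$ is joined to $\nu^{-1}(0)$ by a path fixed by $\kt_y$. By Lemma \ref{lem const} and properness, we may therefore choose the ball so small that
\begin{equation} \label{eq perp}
\nu(y) \perp \kt_y \quad \text{for all $y \in Y$.}
\end{equation}
Let $\kt_Y \subset \kt$ be the subalgebra acting trivially on $Y$, and $\ka := \kt_Y^{\perp} \subset \kt$. Then $\nu(Y) \subset \ka$.

Let $J$ be the complex structure on $\kq$ whose weights are positive roots, and write $\kq^{\pm} := (\kq, \pm J)$. The weight $\rho - \lambda = (\rho - \rho_{\sigma}) - \xi$ is orthogonal to the roots of $H$, so it defines a character of $H$. Let $\Gamma_Y$ act on $\C_{\rho - \lambda}$ as on the trivial representation. Using \eqref{eq slice}, set
\[
E_Y := (E|_Y)^{\kq^+} \otimes \C_{\rho - \lambda}.
\]
This is an $H \rtimes \Gamma_Y$-Clifford module on $Y$. By \eqref{eq wedge}, it has the moment map $\mu - (\rho - \rho_{\sigma}) + (\rho - \lambda) = \nu$. In particular, $[\kh, \kh]$ and $\kt_Y$ act trivially on $E_Y$.

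\subsection{Reduced spaces} \label{sec reduced}

Fix $Y \in \cY_{\lambda}$. Let $T_0 < T$ be a $\Gamma_Y$-invariant subtorus. Let $(n_j)_{j \in I}$ be a finite family in $\kt$ with $\exp(2\pi n_j) = 1$. Suppose that $\Gamma_Y$ acts on $I$, and that $n_{gj} = g \star n_j$.

The torus $S := T_0 \times \U(1)^I$ acts on $Y$ through the homomorphism $S \to T$ defined by these data. It acts on $\C^I$ by $e^{i\theta} \cdot z = (e^{-i\theta_j}z_j)_{j}$, with $T_0$ acting trivially. An element $g \in \Gamma_Y$ acts on $\C^I$ and $\U(1)^I$ by permutation, followed by conjugation if $\varepsilon(g) = -1$. Then $E_Y \otimes \ext \C^I$ is an $S \rtimes \Gamma_Y$-Clifford module on $Y \times \C^I$. Let $\zeta_0$ denote the projection of $\zeta \in \kt$ to $\kt_0$, and define
\begin{equation} \label{eq Psi}
\Psi\colon Y \times \C^I \to \ks = \kt_0 \oplus \R^I, \qquad \Psi(y,z) := \Bigl( \nu(y)_0, \bigl( (\nu(y), n_j) + |z_j|^2 \bigr)_{j \in I} \Bigr).
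\end{equation}

\begin{definition}
A \emph{symmetric desingularisation} consists of such data and a $\Gamma_Y$-fixed regular value $\delta = (\delta_0, (\delta_j)_{j\in I})$ of $\Psi$, such that the polytope
\[
\Delta := \bigl\{ \zeta \in \ka;\ \zeta_0 = \delta_0, \text{ and } (\zeta, n_j) \leq \delta_j \text{ for all } j \in I \bigr\}
\]
is nonempty and bounded, and $\{|\Psi| \leq |\delta|\}$ is compact.
\end{definition}

Boundedness of $\Delta$ means that
\begin{equation} \label{eq cone}
\zeta \in \ka, \quad \zeta_0 = 0, \quad (\zeta, n_j) \leq 0 \text{ for all } j \qquad \Longrightarrow \qquad \zeta = 0.
\end{equation}
By homogeneity, this gives $|\nu| + |z|^2 \leq C|\Psi|$. So the compactness condition holds for all small $\delta$.

By \eqref{eq wedge}, $\Psi$ differs by a constant from a moment map. Lemma \ref{lem const} therefore shows that $S$ acts locally freely on the regular level set $\Psi^{-1}(\delta)$. We obtain a compact orbifold
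\[
Y_{\Delta} := \Psi^{-1}(\delta)/S.
\]
Along $\Psi^{-1}(\delta)$, the tangent bundle of $Y \times \C^I$ splits into a horizontal bundle and $W := \ks \oplus \ks$. The first copy of $\ks$ is normal to the level set, identified via $d\Psi$, and the second is tangent to the orbits. Give $W$ the complex structure that maps the normal vector $X$ to the vector field induced by $X$. The vacuum bundle
\[
E_{\Delta} := \bigl( E_Y \otimes \ext \C^I \bigr)^W \to \Psi^{-1}(\delta)
\]
is a Clifford module for the horizontal bundle. Let $D_{\Delta}$ be a symmetric, admissible Dirac operator in the horizontal directions. On $S$-invariant sections, it is a Dirac operator on $Y_{\Delta}$. We set
\[
Q(Y_{\Delta}) := \bigl[ (\ker D_{\Delta})^S \bigr] \quad \in \cR(\Gamma_Y).
\]

Two cases are familiar. In both, $I = \emptyset$ and $\kt_0$ is a complement to $\kt_Y$. If $0$ is a regular value of $\nu\colon Y \to \ka$, we may take $\delta = 0$, and $Y_{\Delta}$ is the reduced space $\nu^{-1}(0)/T$ itself. If $\Gamma_Y$ acts trivially on $\ka$, we may take any small regular value $\delta$. This is the shift desingularisation used in \cite{HS, PV}.

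\subsection{Quantisation commutes with reduction: the main result}

\begin{theorem} \label{thm desing}
Every $Y \in \cY_{\lambda}$ has a symmetric desingularisation for which $Y_{\Delta}$ is empty or of dimension $\dim Y - 2\dim \ka^{\Gamma_Y}$. The class $Q(Y_{\Delta})$ is the same for all symmetric desingularisations.
\end{theorem}

We define $Q\bigl(\coprod_{\sigma \in \cF_{\lambda}} M_{\lambda - \rho_{\sigma}}\bigr)$ to be the right hand side of \eqref{eq main} below. It is the index of the Dirac operator on the disjoint union of the orbifolds $Y_{\Delta}$, with its action by $\Gamma$.

\begin{theorem}[Quantisation commutes with reduction] \label{thm main}
Let $M$ be a connected $G$-manifold, and let $E$ be a $G$-Clifford module with a proper moment map. Then for every $\lambda$,
\begin{equation} \label{eq main}
m_{\lambda} = \sum_{Y \in \cY_{\lambda}/\Gamma} \Ind_{\Gamma_Y}^{\Gamma} Q(Y_{\Delta}) \quad \in \cR(\Gamma).
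\end{equation}
\end{theorem}

Both theorems are proved in Section \ref{sec proof}. The statement simplifies for the real structures that occur most often in Hamiltonian geometry.

\begin{corollary} \label{cor KO}
Let $G = K \rtimes \cC_n$, where $\cC_n$ acts on $K$ via $\varepsilon$ by an involution equal to $-1$ on $\kt$. Suppose that $-1 \in \cC_n$ acts on $E$ as minus the identity. Then \eqref{eq HS} computes $m_{\lambda}$ as an element of $KO_n$, with $Q$ defined by shift desingularisation. For $n \equiv 1, 2 \bmod 8$, this is an equality of mod 2 indices.
\end{corollary}
\begin{proof}
Here $\Gamma = T \rtimes \cC_n$ acts trivially on $\kt$ under \eqref{eq twisted}. Both sides of \eqref{eq main} lie in the summand $KO_n$ of $\cR(\Gamma)$ on which $T$ has weight $\lambda - \rho$.
\end{proof}

\begin{example}
Let $M$ be the quotient of $\R \times \C$ by $(x,z) \mapsto (x+1, -z)$, with $K = \U(1)$ acting by $z \mapsto e^{-i\theta}z$. Let $E$ be the quotient of the trivial bundle with fibre $\Cl_1 \otimes_{\R} \ext \C$, and let the conjugation in $\cC_1$ act on $M$ by $z \mapsto \bar z$. Then $\mu = |z|^2 - \frac12$ is a proper moment map. For an integer $\lambda \geq 0$, the reduced space is a circle. Its spinors are periodic if $\lambda$ is even, and antiperiodic if $\lambda$ is odd. By Corollary \ref{cor KO}, $m_{\lambda} \in \Z_2$ is nonzero precisely for even $\lambda \geq 0$.
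\end{example}

\begin{example} \label{ex circle}
Let $K = \U(1)$ act by rotations on $M = S^1$. Let $E$ be the trivial bundle with fibre $\Cl_1 \otimes_{\R} \C$, and let $G = K \times \cC_1$. Then $\mu = 0$ is a proper moment map. The harmonic spinors are the constants, so $m_0$ is the nonzero element of $KO_1$. Yet $M_{\delta}$ is empty for all $\delta \neq 0$, and the expected dimension $\dim Y - 2\dim \ka$ of the reduced space is $-1$. So neither a shift nor any orbifold of the expected dimension computes $m_0$. In Theorem \ref{thm main}, one can take $\Delta$ to be a symmetric interval, and $Y_{\Delta}$ is then a circle. Together with Theorem \ref{thm desing}, this gives Theorem \ref{thm sing intro}.
\end{example}

\section{Vanishing multiplicities} \label{sec vanishing}

We prove Theorem \ref{thm vanishing} by a harmonic oscillator estimate of the kind used in \cite{HS, TZ}. In \cite{HS}, the terms involving the derivative of $\varphi$ are made small by deforming $\varphi$. We show that they cancel.

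\subsection{A trace identity}

Let $m \in Z_{\varphi}$, $\beta := \varphi(m)$ and $A := A_{\beta}$. Let $B := -\nabla v^{\varphi} \in \End(T_mM)$, and let $\Sigma$ be the skew-symmetric part of $B - A/2$.

\begin{lemma} \label{lem trace}
We have $\tr|B| - \tr|\Sigma| = \frac12\tr|A| - \tr|\ad\beta|$.
\end{lemma}
\begin{proof}
Write $T_mM = N_1 \oplus N_2$, where $N_2$ is tangent to the orbit and $N_1 = N_2^{\perp}$. Accordingly, $A = A_1 \oplus A_2$. Since $v^{\varphi}$ is $K$-invariant, $B$ commutes with $A$ and vanishes on $N_2$. Also, $(B-A)w = -(d\varphi(w))^M_m \in N_2$ for all $w$. Hence
\[
B = \begin{pmatrix} A_1 & 0 \\ b & 0 \end{pmatrix}, \qquad 2\Sigma = \begin{pmatrix} A_1 & -b^* \\ b & -A_2 \end{pmatrix}, \qquad bA_1 = A_2b.
\]
Set $B_1 := (|A_1|^2 + b^*b)^{1/2}$ and $B_2 := (|A_2|^2 + bb^*)^{1/2}$. Multiplying out, we find $|B| = B_1 \oplus 0$ and $2|\Sigma| = B_1 \oplus B_2$. The map $b$ respects the eigenspaces of $|A|$. On each of them, $b^*b$ and $bb^*$ have the same nonzero eigenvalues, with multiplicities. Therefore,
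\[
\tr|B| - \tr|\Sigma| = \tfrac12(\tr B_1 - \tr B_2) = \tfrac12(\tr|A_1| - \tr|A_2|) = \tfrac12 \tr|A| - \tr|A_2|.
\]
By equivariance of $\varphi$, the element $\beta$ commutes with $\kk_m$. Since $N_2 \cong \kk/\kk_m$, we get $\tr|A_2| = \tr|\ad\beta|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm vanishing}}

Write $v := v^{\varphi}$, and take a complete model. Let $s$ be an invariant section supported in a small, relatively compact neighbourhood of $Z_{\varphi}$. We have $Dc(v) + c(v)D = 4\tau(\nabla v) - 2\nabla_v$. Let $\cL_{\varphi}$ be the operator equal to $\cL_{\varphi(m)}$ at each point $m$. Since $\cL_{\varphi}s = 0$,
\[
\|P_ts\|^2 = \|Ds\|^2 + t^2\bigl\| |v|s \bigr\|^2 + t(\Omega s, s),
\]
where $\Omega$ is the self-adjoint part of the endomorphism $-4i\tau(\nabla v) - 2i(\cL_{\varphi} - \nabla_v)$. At $m \in Z_{\varphi}$, we have $\cL_{\varphi} - \nabla_v = \beta_E$. So
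\[
\Omega_m = 4i\tau(\Sigma) - 2i(\beta_E - \tau(A)) \geq 2\kappa(m) - \tr|\Sigma|.
\]

Near $m$, choose a field $F$ of orthogonal endomorphisms of $TM$ with $\tr(F\nabla v) = \tr|B|$ at $m$. This is possible by the polar decomposition. By Lemma \ref{lem trace},
\[
\tr(F\nabla v) + \Omega \geq 2d(m) > 0
\]
at $m$. So the left hand side is positive near $m$. This condition is convex in $F$. A partition of unity thus gives a field $F$ with $\|F\| \leq 1$ that satisfies it on all of $Z_{\varphi}$. On $Z_{\varphi}$, we have $\tr(F\nabla v) = \dv(Fv)$. Hence $\dv(Fv) + \Omega \geq a$ on a neighbourhood $U$ of $Z_{\varphi}$, for a constant $a>0$.

By the divergence theorem,
\[
t\int \dv(Fv)|s|^2 = -2t\operatorname{Re}(\nabla_{Fv}s, s) \leq \|\nabla s\|^2 + t^2\bigl\| |v|s \bigr\|^2.
\]
The Lichnerowicz formula gives $\|Ds\|^2 \geq \|\nabla s\|^2 - C\|s\|^2$. So $\|P_ts\|^2 \geq (at - C)\|s\|^2$ for invariant $s$ supported in $U$. Apply this to $hs$ in \eqref{eq Fredholm}, with $h$ supported in $U$. It follows that $P_t$ is injective on invariant sections for large $t$. \qed

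\section{Multiplicativity}

Each remaining step of the proof deforms the data to a product, in which the kernel of one factor is known.

\subsection{Products}

For $j = 1,2$, let $M_j$ be a complete $G$-manifold with a Hermitian $G$-vector bundle $E_j$. Let $P_{j,t}$ be symmetric, admissible, first order operators on $E_j$, whose principal symbols are bounded and independent of $t$. Suppose that they are confining on every isotypical component, relative to compact sets $Z_j$. Let $\gamma$ be an invariant grading of $E_2$ for which $P_{2,t}$ is odd, and set
\[
P_t := P_{1,t} \otimes \gamma + 1 \otimes P_{2,t}.
\]

\begin{lemma} \label{lem product}
Suppose that for every $b>0$ there is a finite set $\Pi \subset \hat K$ with the following property. For all large $t$, and all $\pi \notin \Pi$ occurring in $L^2(E_1)$, we have $|P_{2,t}| \geq b$ on the $\pi^*$-isotypical component of $L^2(E_2)$. Then on invariant sections, $P_t$ is essentially self-adjoint and confining relative to $Z_1 \times Z_2$, and its kernel is $(\ker P_{1,t} \otimes \ker P_{2,t})^K$.
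\end{lemma}
\begin{proof}
Chernoff's theorem applies to all three operators. The two terms of $P_t$ anticommute, so $\|P_ts\|^2 = \|P_{1,t}s\|^2 + \|P_{2,t}s\|^2$. This gives the kernel.

Let $s$ be invariant and zero on a neighbourhood $U_1 \times U_2$ of $Z_1 \times Z_2$. The decomposition into $K$-types in the first variable preserves these conditions and commutes with $P_t$. So we may assume that $s$ has type $\pi$ in the first variable, and $\pi^*$ in the second. If $\pi \notin \Pi$, then $\|P_ts\| \geq b\|s\|$. For the finitely many other $\pi$, let $h$ be a cutoff function with compact support in $U_1$, equal to $1$ near $Z_1$. Then $hs$ vanishes on $M_1 \times U_2$. Hence
\[
b_t\|(1-h)s\| \leq \|P_{1,t}s\| + C\|s\|, \qquad b_t\|hs\| \leq \|P_{2,t}s\|,
\]
with $b_t \to \infty$. So again $\|P_ts\| \geq b\|s\|$ for large $t$.
\end{proof}

Some of our product operators do not differentiate in certain directions tangent to orbits. They still define models. The missing part of the symbol is supplied by a term $\sum_j a_j\cL_{X_j}$, with bundle endomorphisms $a_j$, and such a term is zero on invariant sections.

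\subsection{Harmonic oscillators}

Let $W = W_0 \oplus JW_0$ be the complexification of a Euclidean space $W_0$. On $L^2(W_0, \ext W)$, consider
\begin{equation} \label{eq Bott}
B_t := \sum_j c(e_j)\partial_j - itc(Jx).
\end{equation}
Its square is $-\sum_j \partial_j^2 + t^2|x|^2 - t\dim W_0 + 2t\deg$. So $B_t$ is confining relative to $\{0\}$, and $B_t^2$ has spectrum in $2t\Z_{\geq 0}$. Its kernel is spanned by $e^{-t|x|^2/2}$, in degree zero.

Next, let $\alpha_{\C} := x\,dy - y\,dx$ on $\C$, and let $\U(1)$ act as in Subsection \ref{sec reduced}. Then $\psi_{\alpha_{\C}} = |z|^2$. On $L^2(\C, \ext \C)$, the deformed Dirac operator is
\begin{equation} \label{eq Fock}
\begin{pmatrix} 0 & a^* \\ a & 0 \end{pmatrix}, \qquad a := 2\partial_{\bar z} + tz, \qquad aa^* = a^*a + 4t.
\end{equation}
Its kernel is spanned by the functions $z^ke^{-t|z|^2/2}$, which have degree zero and weight $k \geq 0$. On the complement of the kernel, its square is at least $4t$. Since
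\[
a^*a = -4\partial_z\partial_{\bar z} + t^2|z|^2 - 2t - 2t(z\partial_z - \bar z\partial_{\bar z}),
\]
it is confining on every weight space, relative to $\{0\}$.

\subsection{The shifting trick}

Return to the setting of Theorem \ref{thm main}. The group $K \rtimes \Gamma$ acts on $\cO := K\cdot\lambda \cong K/T$ by \eqref{eq twisted}. Give $\cO$ the complex structure for which the weights of $T_{\lambda}\cO$ are the negative roots, and set
\[
E_{\cO} := \ext T\cO \otimes (K \times_T \C_{\rho - \lambda}).
\]
By \eqref{eq wedge}, this module has the moment map $\eta \mapsto -\eta$. By the Borel--Weil--Bott theorem, the kernel of its Dolbeault--Dirac operator is $V^*$, in degree zero. The module $E \boxtimes E_{\cO}$ has the moment map
\[
\Phi(m, \eta) := \mu(m) - \eta.
\]
Let $r$ be as in Definition \ref{def mult}. Let $0 \leq h \leq 1$ be a function with compact support in $M_{<r}$, equal to $1$ on $M_{<r-1}$. Set $\Phi_h(m, \eta) := \mu(m) - h(m)\eta$.

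\begin{proposition} \label{prop shift}
We have $m_{\lambda} = \ind(M_{<r} \times \cO, E \boxtimes E_{\cO}, \alpha_{\Phi_h})$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem product} to a complete model for $(M_{<r}, E, \alpha_{\mu})$ and the Dolbeault--Dirac operator on $\cO$. Its hypothesis holds because the latter operator has compact resolvent. So $m_{\lambda}$ is the index on $M_{<r} \times \cO$ for the pullback of $\alpha_{\mu}$. Outside a compact set, we have $\Phi_h = \mu$, and both this pullback and $\alpha_{\Phi_h}$ are positive on $v^{\Phi_h}$. Now use Proposition \ref{prop props}(c).
\end{proof}

\section{Quantisation commutes with reduction} \label{sec proof}

We first find the zeroes of $v^{\Phi}$ that contribute to $m_{\lambda}$, and express their contributions as indices on the slices $Y$. We then compute these indices on the orbifolds $Y_{\Delta}$. Finally, we construct symmetric desingularisations.

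\subsection{Properties of the function $d$} \label{sec d}

For $Y \in \cY_{\lambda}$, consider the compact set $Z_Y := K\cdot(\nu^{-1}(0) \times \{\lambda\}) \subset M \times \cO$. The next result is from \cite{PV, PV2}. We include a proof, as our setting is more general.

\begin{proposition} \label{prop d}
On $Z_{\Phi}$, we have $d \geq 0$. The zero set of $d$ is the disjoint union of the sets $Z_Y$, for $Y \in \cY_{\lambda}$.
\end{proposition}
\begin{proof}
By invariance, it is enough to consider points $(m, \lambda) \in Z_{\Phi}$. Then $\beta = \mu(m) - \lambda$ fixes $\lambda$, so $\beta$ and $\xi := \mu(m)$ lie in $\kt$. Let $Y$ be the component of the slice at $\xi$ through $m$. Let $\rho_{\xi}$ be half the sum of the positive roots orthogonal to $\xi$. These roots are negative on $\beta$, so the trace of $|\ad\beta|$ on $\kk_{\xi}$ is $-4(\rho_{\xi}, \beta)$. Using \eqref{eq slice} and $T_{\lambda}\cO \cong \kk/\kt$, we get
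\begin{equation} \label{eq d}
d(m, \lambda) = \bigl( |\beta|^2 + (\rho_{\xi}, \beta) \bigr) + \tfrac14\tr\bigl| A_{\beta}|_{T_mY} \bigr|.
\end{equation}

Let $\xi^+$ be the dominant Weyl conjugate of $\xi$, and $\sigma$ the face containing it. Then $(\lambda - \xi^+, \rho_{\sigma}) = (\lambda, \rho_{\sigma}) \geq (\rho, \rho_{\sigma}) = |\rho_{\sigma}|^2$. Hence
\[
|\beta| \geq |\lambda - \xi^+| \geq |\rho_{\sigma}| = |\rho_{\xi}|.
\]
So the first term in \eqref{eq d} is nonnegative. If it vanishes, both inequalities are equalities. The first then gives $\xi = \xi^+$, since $\lambda$ is regular and dominant. The second gives $\lambda - \xi = \rho_{\sigma}$. Thus the first term vanishes precisely when $\xi = \lambda - \rho_{\sigma} \in \sigma$.

In that case $\beta = -\rho_{\sigma}$. The second term vanishes if and only if $\rho_{\sigma}$ acts trivially on the connected manifold $Y$. The ideal of $\kk_{\sigma}$ generated by $\rho_{\sigma}$ is $[\kk_{\sigma}, \kk_{\sigma}]$. So by Lemma \ref{lem generic}, this happens if and only if $\sigma \in \cF_{\lambda}$. Conversely, all points of the sets $Z_Y$ are zeroes of $v^{\Phi}$ of this kind.
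\end{proof}

\subsection{Localising multiplicities}

Fix $Y \in \cY_{\lambda}$. By \eqref{eq perp}, $Z_{\nu} = \nu^{-1}(0)$, which is compact. Set
\[
m_Y := \ind(Y, E_Y, \alpha_{\nu}) \quad \in \cR(\Gamma_Y).
\]
Since $[H,H]$ acts trivially, this index is the same for the groups $H$ and $T$.

\begin{proposition} \label{prop local}
The set $Z_Y$ is open in $Z_{\Phi}$. The index of $(E \boxtimes E_{\cO}, \alpha_{\Phi})$ on a small neighbourhood of $Z_Y$ is $m_Y$.
\end{proposition}
\begin{proof}
Let $\cO_H := H\cdot\lambda$. The map $(\eta, x) \mapsto \exp(x)\cdot\eta$ from $\cO_H \times \kq$ to $\cO$ is a diffeomorphism near $x = 0$. So near $Z_Y$, we may identify $M \times \cO$ with
\[
\hat N := K \times_H N, \qquad N := Y \times \cO_H \times \kq.
\]
Along $N$, we have $T\hat N = TN \oplus \kq$, where $X \in \kq$ corresponds to $X^{\hat N}$. Let $\alpha$ be the $K$-invariant one-form that equals the pullback of $\alpha_{\nu}$ on $TN$, and satisfies $\alpha(X^{\hat N}) = (Jx, X)$ at $(y, \eta, x)$, for $X \in \kq$.

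At such a point, the components of $\Phi$ in $\kh$ and $\kq$ are
\[
\nu(y) + (\xi - \eta) + O(|x|^2) \qquad \text{and} \qquad [\eta, x] + O(|x|^2).
\]
The element $\xi - \eta$ lies in $[\kh, \kh]$, and hence acts trivially on $Y$. Therefore,
\[
\alpha(v^{\Phi}) = |v^{\nu}|^2 + (Jx, [\eta, x]) + O\bigl( |v^{\nu}||x|^2 + |x|^3 \bigr).
\]
The quadratic form $(Jx, [\eta, x])$ is positive definite for $\eta = \lambda$, and hence for all $\eta \in \cO_H$. So in a neighbourhood of $Z_Y$, the function $\alpha(v^{\Phi})$ is positive outside $Z_Y$. This proves the first claim. By Proposition \ref{prop props}(c), we may replace $\alpha_{\Phi}$ by $\alpha$.

Along $Y \times \cO_H \times \{0\}$, we have
\[
T(M \times \cO) = TY \oplus \kq^+ \oplus T\cO_H \oplus \kq^-, \qquad E \boxtimes E_{\cO} = E_Y \otimes \ext(\kq^+ \oplus T\cO_H \oplus \kq^-),
\]
with $\kq^+$ tangent to $M$ and $\kq^-$ tangent to $\cO$. This splitting differs from $TN \oplus \kq$ only in that $\kq^+$ consists of the vectors $X^M$ rather than $X^M + X^{\cO}$. The shears $X^M \mapsto X^M + uX^{\cO}$ deform one into the other. By Proposition \ref{prop props}(d), we may therefore assume the following on all of $\hat N$. The metric on $N$ is a product, $TN \oplus \kq$ is orthogonal, and the Clifford module has the product form above. The orbit directions $\kq$ act on $\ext \kq^+$, by an action $c_+$, and the $x$-directions act on $\ext \kq^-$, by an action $c_-$.

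The $K$-invariant sections on $\hat N$ are the $H$-invariant sections on $N$. Let $P_{1,t}$ come from a complete model for $(Y, E_Y, \alpha_{\nu})$. Let $P_{2,t}$ be the graded sum of the Dolbeault--Dirac operator on $\cO_H$ and
\[
\sum_j c_-(e_j)\partial_j - itc_+(Jx).
\]
The latter is an operator \eqref{eq Bott}, for a complex structure on $\kq \oplus \kq$ that interchanges the summands. Its kernel is spanned by $e^{-t|x|^2/2}\omega$, where $(c_-(x) + ic_+(Jx))\omega = 0$ for all $x$. Let $a_k^*$ and $b_k^*$ be the creation operators for a unitary basis of $\kq^+$ and for the same basis of $\kq^-$. The equations become $(b_k^* - a_k)\omega = (b_k + a_k^*)\omega = 0$, with the solution
\[
\omega = \prod_k (1 + a_k^*b_k^*)\cdot 1.
\]
Projection onto degree zero is equivariant and does not annihilate $\omega$. So the line $\C\omega$ is the trivial representation of $H \rtimes \Gamma_Y$. The Dolbeault cohomology of the flag manifold $\cO_H$ consists of the constants. Hence $\ker P_{2,t}$ is the trivial representation.

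If $2t > b^2$, the spectral subspace $|P_{2,t}| \leq b$ is equivalent to a fixed finite-dimensional space of forms on $\cO_H$. So Lemma \ref{lem product} applies. It gives a model whose invariant kernel is $(\ker P_{1,t})^H$.
\end{proof}

\begin{corollary} \label{cor local}
We have $m_{\lambda} = \sum_{Y \in \cY_{\lambda}/\Gamma} \Ind_{\Gamma_Y}^{\Gamma} m_Y$.
\end{corollary}
\begin{proof}
We use Proposition \ref{prop shift}. At a zero of $v^{\Phi_h}$ with $|\mu| \geq r-1$, the value $\beta$ of $\Phi_h$ satisfies $|\beta| \geq r - 1 - |\lambda|$. There, $d \geq |\beta|^2 - |\lambda||\beta| - C|\beta|$, which is positive if $r$ is large. Near all other zeroes, $\Phi_h = \Phi$. By Propositions \ref{prop d} and \ref{prop local}, the set $Z_{\Phi_h}$ is therefore the disjoint union of the $Z_Y$ and a compact set on which $d>0$. The claim follows from Proposition \ref{prop props}(a), Theorem \ref{thm vanishing} and Proposition \ref{prop local}.
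\end{proof}

\subsection{Cutting}

\begin{proposition} \label{prop cut}
For every symmetric desingularisation, $m_Y = Q(Y_{\Delta})$.
\end{proposition}
\begin{proof}
All indices on $Y \times \C^I$ in this proof are for the module $E_Y \otimes \ext \C^I$ and the torus $S$.

\emph{Step 1: passing to $Y \times \C^I$.} For an equivariant map $\zeta\colon Y \to \ka$, define $\Psi^{\zeta}$ by \eqref{eq Psi}, with $\zeta$ in place of $\nu$. By \eqref{eq cone}, its zero set is $\zeta^{-1}(0) \times \{0\}$. Let $\alpha$ be the sum of $\alpha_{\nu}$ and the forms $\alpha_{\C}$ on the factors of $\C^I$. Write $\psi := \psi_{\alpha_{\nu}}\colon Y \to \ka$. Then $\psi_{\alpha} = \Psi^{\psi}$, so $Z(\alpha) = \nu^{-1}(0) \times \{0\}$.

Let $P_{1,t}$ come from a complete model for $(Y, E_Y, \alpha_{\nu})$, and let $P_{2,t}$ be the graded sum of the operators \eqref{eq Fock}. The weights of $T$ in $L^2(E_Y)$ lie in $\ka$. By \eqref{eq cone}, distinct weights pull back to distinct weights of $S$. Suppose that the negative of such a weight $\zeta$ occurs in $\ker P_{2,t}$. Then $\zeta_0 = 0$ and $(\zeta, n_j) \leq 0$ for all $j$, so $\zeta = 0$. For $\zeta \neq 0$, we thus have $P_{2,t}^2 \geq 4t$ on the weight space of $-\zeta$. So Lemma \ref{lem product} applies. The $S$-invariant kernel of the product is $(\ker P_{1,t})^T \otimes \C e^{-t|z|^2/2}$. Hence the index of $\alpha$ is $m_Y$.

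\emph{Step 2: deforming $\alpha$ to $\alpha_{\Psi - \delta}$.} For $\beta = (\beta_0, (\beta_j)) \in \ks$, write $X_{\beta} := \beta_0 + \sum_j \beta_jn_j$. Then $\beta$ fixes $(y,z)$ if and only if $X_{\beta} \in \kt_y$ and $\beta_jz_j = 0$ for all $j$. So if $\zeta(y) \perp \kt_y$, then
\begin{equation} \label{eq perp Psi}
(\Psi^{\zeta}(y,z), \beta) = (\zeta(y), X_{\beta}) + \sum_j \beta_j|z_j|^2 = 0 \quad \text{for all $\beta \in \ks_{(y,z)}$.}
\end{equation}
For such $\zeta$, the vector field of $\Psi^{\zeta}$ vanishes only where $\Psi^{\zeta}$ does. By \eqref{eq perp}, this applies to $\zeta_u := (1-u)\psi + u\nu$. Since $(\zeta_u, \nu) = (1-u)|v^{\nu}|^2 + u|\nu|^2$, all $\zeta_u$ have zero set $\nu^{-1}(0)$.

The value of $\alpha$ on the vector field of $\Psi^{\psi}$ is $|\Psi^{\psi}|^2$. So $\alpha$ and $\alpha_{\Psi^{\psi}}$ have the same index, by Proposition \ref{prop props}(c). The maps $\Psi^{\zeta_u}$ deform $\alpha_{\Psi^{\psi}}$ to $\alpha_{\Psi}$. Next, consider the maps $\Psi - u\delta$. At a zero of the associated vector field, \eqref{eq perp Psi} gives $(\Psi, \Psi - u\delta) = 0$. So these zeroes lie in the compact set $\{|\Psi| \leq |\delta|\}$. By Proposition \ref{prop props}(b), the index of $\alpha_{\Psi - \delta}$ is $m_Y$.

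\emph{Step 3: discarding the zeroes outside $\Psi^{-1}(\delta)$.} Near $\Psi^{-1}(\delta)$ the action is locally free, so this level set is open and closed in $Z_{\Psi - \delta}$. Let $(y,z)$ be any other zero, and $\beta := \Psi(y,z) - \delta \neq 0$. By \eqref{eq wedge}, the map $\Psi - (0, (\frac12)_{j \in I})$ is a moment map. So by \eqref{eq perp Psi},
\[
d(y,z) = \frac12\sum_{j \in I} (|\beta_j| - \beta_j) + \frac14\tr\bigl| A_{X_{\beta}}|_{T_yY} \bigr| \geq 0.
\]
Suppose this is zero. Then all $\beta_j \geq 0$, and $X_{\beta} \in \kt_Y$ because $Y$ is connected. For any $\zeta \in \Delta$, we obtain
\[
|\beta|^2 = -(\delta, \beta) \leq -(\zeta, X_{\beta}) = 0,
\]
a contradiction. So $d>0$ at these zeroes, and by Theorem \ref{thm vanishing} they do not contribute.

\emph{Step 4: the regular level set.} Identify a neighbourhood of $\Psi^{-1}(\delta)$ with a neighbourhood of the zero section in $\Psi^{-1}(\delta) \times \ks$, so that $\Psi - \delta$ is the projection $x$ onto $\ks$. Let $\theta$ be the equivariant $\ks$-valued one-form on $\Psi^{-1}(\delta)$ that vanishes on horizontal vectors, and has value $X$ on the vector field induced by $X$. The one-form $(x, \theta)$ has value $|x|^2$ on $v^{\Psi - \delta}$. By Proposition \ref{prop props}(c) and (d), we may use this one-form, a product metric, and the module $E_{\Delta} \otimes \ext W$. Lemma \ref{lem product}, with $\Pi$ consisting of the trivial representation, then provides the model
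\[
D_{\Delta} \otimes (-1)^{\deg} + 1 \otimes B_t,
\]
with $B_t$ as in \eqref{eq Bott}. Its invariant kernel is $(\ker D_{\Delta})^S$.
\end{proof}

\subsection{Symmetric polytopes}

It remains to find data with a symmetric regular value $\delta$. Sard's theorem provides one if no two facets of $\Delta$ in the same orbit meet. We achieve this with a polytope dual to a barycentric subdivision.

\begin{proposition} \label{prop exist}
There is a symmetric desingularisation with $\dim T_0 = \dim \ka^{\Gamma_Y}$.
\end{proposition}
\begin{proof}
The group $\Gamma_Y$ acts on $\kt$, by \eqref{eq twisted}, through a finite group preserving the integral lattice. So $\kt_Y$ has an invariant rational complement. Write this as $\kt_0 \oplus \kt_1$, where $\kt_0$ is its fixed part and $\kt_1$ is invariant and rational. Then $\ka \cong \kt_0^* \oplus \kt_1^*$, and $\dim \kt_0 = \dim \ka^{\Gamma_Y}$. If $\kt_1 = 0$, take $I = \emptyset$ and any small regular value.

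Otherwise, let $p := \dim \kt_1$. Let $P \subset \kt_1$ be an invariant rational polytope with $0$ in its interior. Let $I$ be its set of nonempty proper faces. For $F \in I$, let $b_F$ be the average of the vertices of $F$, and set $b_P := 0$. If $F \neq F'$ have the same dimension, then $(b_F + b_{F'})/2$ is in the relative interior of a face $F''$ of higher dimension, possibly $P$. So there is a $C>1$ such that, for all such pairs and all nonnegative affine functions $\ell$ on $P$,
\begin{equation} \label{eq Harnack}
\ell(b_{F''}) \leq C\,\ell\bigl( (b_F + b_{F'})/2 \bigr).
\end{equation}
Choose $e_0, \ldots, e_p > 0$ with $e_p = 1$ and $e_{k+1} > Ce_k$. Choose $l>0$ such that $n_F := lb_F$ is integral for all $F$. For $a>0$, set $\delta_F := al(1 - e_{\dim F})$, and let $\delta_0 \in \kt_0$ be arbitrary. Then $\delta$ is fixed by $\Gamma_Y$, and $\Delta$ is nonempty and bounded.

Let $\zeta \in \Delta$, and set $\ell := 1 - (\zeta, \cdot)/a$. Then $\ell(b_F) \geq e_{\dim F}$ for all faces, including $P$. In particular, $\ell \geq 0$ on $P$. Suppose that equality holds for two proper faces of the same dimension $k$. Then \eqref{eq Harnack} gives $e_{k+1} \leq Ce_k$, a contradiction. So the faces $F$ with $(\zeta, n_F) = \delta_F$ have distinct dimensions.

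The element $\delta$ is determined by $\delta_0$ and one number for each dimension $0, \ldots, p-1$. The allowed values of these parameters form an open set that contains arbitrarily small elements. By Sard's theorem, we can choose them small and with the following property. For every $I' \subset I$ consisting of faces of distinct dimensions, $(\delta_0, (\delta_F)_{F \in I'})$ is a regular value of the map $\bigl(\nu_0, ((\nu, n_F))_{F \in I'}\bigr)$ on $Y$.

If $\Psi(y,z) = \delta$, then $\nu(y) \in \Delta$, so $I' := \{F;\ z_F = 0\}$ is such a subset. For $F \notin I'$, the derivative of $|z_F|^2$ is nonzero. Hence $d\Psi$ is surjective at $(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm desing} and \ref{thm main}]
We have $\dim Y_{\Delta} = \dim Y - 2\dim T_0$. So Theorem \ref{thm desing} follows from Propositions \ref{prop exist} and \ref{prop cut}. Theorem \ref{thm main} follows from Corollary \ref{cor local} and Proposition \ref{prop cut}.
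\end{proof}

\end{document}
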